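# The profinite fundamental group of a connected topos from one ultrafilter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Iwaniack proved that the sums of finite objects of a connected Grothendieck topos form the classifying topos of a profinite group, the automorphism group of an essentially unique Galois point. We give a short proof. The fibre functor is a limit of representable functors along an ultrafilter. One application of the Yoneda map then shows both that it is unique and that its automorphism group is transitive on the fibres of connected objects. The proof uses no Galois closures, pro-representability, descent theory or existence theorem for points.

## 1. Introduction

### The theorem

Let $\mathcal E$ be a Grothendieck topos. A *summand* is a complemented subobject. An object is *connected* if it is nonzero and has no summands other than $0$ and itself. The topos is connected if $1$ is.

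Put $[n]=\{1,\dots,n\}$. Write $S\cdot U$ for the sum of copies of $U$ indexed by a set $S$, and $X_U$ for $X\times U$. Both are objects over $U$. We say that $U$ *splits* $X$ if $X_U\cong S\cdot U$ over $U$ for some finite set $S$.

The following terminology is that of [BI].

- $X$ is *locally finite* if the objects that split it cover $1$. It is *finite* if it is also a finite sum of connected objects.
- $\mathcal E_f$ and $\mathcal E_{sf}$ are the full subcategories of finite objects and of sums of finite objects. The topos is *finitely generated* if its finite objects generate it.
- A *Galois object* is a connected object $A$ that is a torsor under $\Gamma=\operatorname{Aut}(A)$. A point $x$ is a *Galois point* if, for every finite Galois object $A$, the functor $M\mapsto x^*(A\times_\Gamma M)$ on $\Gamma$-sets is isomorphic to the forgetful functor. Here $A\times_\Gamma M=(M\cdot A)/\Gamma$.

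For a profinite group $G$, let $\mathbb BG$ be the topos of continuous discrete $G$-sets. A functor is *exact* if it preserves finite limits and finite colimits. We put $\operatorname{Aut}(x)=\operatorname{Aut}(x^*)$.

**Theorem.** *Let $\mathcal E$ be a connected Grothendieck topos, not assumed to have a point or to be locally connected.*

1. *$\mathcal E_f$ is a Galois category: it is a pretopos with complemented subobjects, and it has an exact conservative functor to finite sets. Its inclusion in $\mathcal E$ is exact.*
2. *$\mathcal E_{sf}$ is an atomic Grothendieck topos, and its inclusion in $\mathcal E$ is the inverse image functor of a connected geometric morphism.*
3. *$\mathcal E_{sf}$ has a point $x$. All its points are isomorphic, and all are Galois points.*
4. *$G=\operatorname{Aut}(x)$ has a unique profinite topology for which $x^*$ induces an equivalence $\mathcal E_{sf}\simeq\mathbb BG$. Any profinite group $H$ with $\mathcal E_{sf}\simeq \mathbb BH$ is topologically isomorphic to $G$.*
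5. *If $\mathcal E$ is finitely generated, then $\mathcal E=\mathcal E_{sf}\simeq\mathbb BG$. Conversely, $\mathbb BH$ is connected and finitely generated for every profinite group $H$.*

This contains the main theorem of [BI] (Theorem 4.12) and the other assertions of its abstract. Their Theorem 3.11, which allows finitely many components, follows in §6.

### Previous proofs

Berger and Iwaniack proceed through Kuratowski-finiteness, a lemma of Leroy, results of Barr and Diaconescu on Galois objects, minimal Galois coverings and atomic sites. They also derive (5) from Deligne's theorem on points and a representation theorem of Moerdijk and Vermeulen [BI, Theorem 3.17].

The most direct earlier route I know is the classical one. One checks that $\mathcal E_f$ is a pretopos; see [J, §8.4] for the pointed case. Three separate arguments remain.

- **Existence of a fibre functor.** This follows from Deligne's theorem, as in [GR, §8.2] in a related setting. Barr [Bar] instead builds one from normal envelopes.
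- **Transitivity of its automorphism group.** This is the core of Grothendieck's theorem [SGA1, V.4]; see also [DS] and [St]. One pro-represents the functor, proves that Galois objects are cofinal, arranges their automorphism groups in an inverse system, and shows that the limit surjects onto each of them.
- **Uniqueness of the fibre functor.** This takes a further inverse limit argument [SGA1, V.5].

There are also more general theories. Mathew [Ma, §5] and Hoyois [Ho] use descent and pro-groupoids, and Harman and Snowden [HS] use Fraïssé's theorem. Van Dobben de Bruyn [D] avoids Galois objects, but starts from given fibre functors and uses pro-representability.

### What is new

The contribution is the proof. Section 3 replaces all three arguments above by two propositions, each proved in a few lines. I have not found this argument in the literature.

The idea is that $\operatorname{Hom}(U,-)$, for connected $U$, is already a fibre functor on the objects that $U$ splits. The classical proof makes these partial functors compatible by means of maps between the objects $U$. We choose no such maps. We number the finite sets $\operatorname{Hom}(U,X)$ arbitrarily and let an ultrafilter select the value of the functor on each morphism.

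Replacing compatible choices by an ultrafilter is a standard device of model theory, and our functor is an ultraproduct. Compare the existence and uniqueness of algebraic closures from the ultrafilter principle [Ban]. The elementary arguments of §2 and §4 are classical and are included in full. Beyond the basic exactness properties of toposes, we quote only the universal property of sheaves on a site, stated in §5 and applied only to $\mathbb BG$.

## 2. Finite objects

In §§2–5, $\mathcal E$ is connected. We use the following elementary facts.

- The functors $X\mapsto X_U$ and $S\mapsto S\cdot U$, with values in $\mathcal E/U$, are exact.
- If $U\ne0$, the second functor is faithful. It therefore reflects isomorphisms, and hence reflects finite limits and finite colimits.
- If $U$ is connected, $\operatorname{Hom}(U,-)$ preserves all sums. Indeed, a map $U\to\coprod Y_i$ decomposes $U$ into summands, exactly one of which is nonzero.

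For finite sets $S,T$, a map $S\cdot U\to T\cdot U$ over $U$ is a finite family of maps $U\to T\cdot1$. Each of these decomposes $U$ into summands. On each piece of the common refinement, the map is induced by a function $S\to T$. Consequently:

> **(L)** Finitely many locally finite objects, and finitely many maps between them, become constant finite sets and constant maps on each member of some cover of $1$.

Here a constant map means one induced by a function between the sets.

**Lemma 1.**

(a) *Locally finite objects are closed under finite limits, finite colimits and summands. The image of a map between them is a summand of its target.*

(b) *For each locally finite $X$ there is a unique integer $n=\deg X$ such that $X_U\cong[n]\cdot U$ for some $U\neq 0$. Every locally finite object is finite.*

(c) *$\mathcal E_f$ is essentially small.*

(d) *Any finitely many finite objects are split by one connected finite object.*

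*Proof.* (a) The objects $0$ and $1$ are locally finite, and (L) gives closure under pullbacks and pushouts. A summand of $X$ is the pullback of $1\to1+1$ along a map $X\to1+1$. Let $Z\subseteq Y$ be the image of a map $X\to Y$ of locally finite objects. Images and pseudocomplements commute with pullback. By (L), the map $Z+\neg Z\to Y$ is therefore invertible on a cover, hence invertible.

(b) Let $W_n\subseteq1$ be the union of the images of all $U$ with $X_U\cong[n]\cdot U$. The $W_n$ cover $1$. An isomorphism $[m]\cdot V\cong[n]\cdot V$ over $V\ne0$ is induced, on some nonzero summand of $V$, by a bijection $[m]\to[n]$. So the $W_n$ are pairwise disjoint. Since $1$ is connected, exactly one of them is nonzero. This defines $\deg X$.

The degree is additive on sums, multiplicative on products, and zero only for $X=0$. By (a) and induction on the degree, $X$ is a sum of at most $\deg X$ connected objects.

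(c) Fix a generating set of $\mathcal E$. If $U$ splits $X$, so does every object mapping to $U$. Thus the set $\Sigma$ of generators that split $X$ covers $1$, and $X$ is a quotient of $\coprod_{U\in\Sigma}[\deg X]\cdot U$. There is only a set of such sums, and each has only a set of quotients.

(d) Let $n=\deg X$. Let $V\subseteq X^n$ be the object of tuples with distinct entries, that is, the complement of the union of the equalizers of pairs of distinct projections. By (a) and (b), $V$ exists and is finite. Its $n$ projections give a map $[n]\cdot V\to X_V$ over $V$.

Locally $X$ is the constant object $[n]$. Then $V$ is the constant object of permutations of $[n]$, and the map is the bijection $(i,\sigma)\mapsto(\sigma(i),\sigma)$. So $V$ splits $X$, and $\deg V=n!>0$.

Given $X_1,\dots,X_k$, the product of the corresponding $V_i$ has positive degree. Any of its connected summands splits every $X_i$. ∎

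By (a), every map between connected finite objects is an epimorphism of $\mathcal E$. Write $h_U=\operatorname{Hom}(U,-)$.

**Lemma 2.** *Let $U$ be a connected finite object.*

(a) *If $U$ splits $X$, then $h_U(X)$ has $\deg X$ elements. On objects split by $U$, the functor $h_U$ reflects isomorphisms. It preserves every finite limit or colimit cone all of whose objects, including the vertex, are split by $U$.*

(b) *Let $p:\mathcal E_f\to\mathbf{Set}$ be exact and let $u\in p(U)$. If $U$ splits $X$, then the Yoneda map*
$$h_U(X)\to p(X),\qquad f\mapsto p(f)(u),$$
*is bijective.*

*Proof.* Consider the map over $U$
$$\varepsilon_X:h_U(X)\cdot U\longrightarrow X_U$$
whose component at $f$ is $(f,\mathrm{id}_U)$. It is natural in $X$. The set $h_U(X)$ is the set of sections of $X_U\to U$. Since $U$ is connected, the sections of $S\cdot U\to U$ are exactly the inclusions indexed by $S$. So $\varepsilon_X$ is an isomorphism whenever $U$ splits $X$.

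Part (a) follows. Indeed, $X\mapsto X_U$ is exact, and it is conservative because $U\to1$ is an epimorphism, while $S\mapsto S\cdot U$ reflects finite limits and colimits.

For (b), apply $p$ to $\varepsilon_X$. This gives a bijection
$$h_U(X)\times p(U)\to p(X)\times p(U),\qquad (f,v)\mapsto(p(f)(v),v).$$
Take its fibre over $u$. ∎

## 3. The ultrafilter argument

In this section and the next, replace $\mathcal E_f$ by a small skeleton. Let $I$ be its set of connected objects, and put
$$I_X=\{U\in I: U\text{ splits }X\}.$$
By Lemma 1(d), these sets have the finite intersection property. Fix an ultrafilter on $I$ containing all of them. We say that a statement holds for *almost all* $U$ if it holds on a member of this ultrafilter. We need two properties:

- Finitely many statements that each hold for almost all $U$ hold simultaneously for almost all $U$, and so for at least one $U$.
- A function of $U$, defined for almost all $U$ and with values in a fixed finite set, takes one particular value for almost all $U$.

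Put $F(X)=[\deg X]$. For each $X$ and each $U\in I_X$, choose an arbitrary bijection
$$F(X)\to h_U(X),\qquad c\mapsto c_U .$$
Given $f:X\to Y$ and $U\in I_X\cap I_Y$, these bijections turn $h_U(f)$ into a function $F(X)\to F(Y)$. There are finitely many such functions. Let $F(f)$ be the one obtained for almost all $U$. Thus
$$(F(f)c)_U=f\circ c_U\qquad\text{for almost all }U. \tag{$*$}$$

**Proposition 3.** *$F$ is an exact conservative functor from $\mathcal E_f$ to finite sets.*

*Proof.* Given finitely many objects and maps, there is a $U$ that splits all the objects and for which $(*)$ holds for all the maps and all $c$. On these objects and maps, the chosen bijections identify $F$ with $h_U$. Each instance of functoriality, exactness or conservativity involves only finitely many objects and maps. It therefore follows from the functoriality of $h_U$ and Lemma 2(a). ∎

**Proposition 4.** *Let $p:\mathcal E_f\to\mathbf{Set}$ be exact, let $A$ be a connected finite object, and let $a\in F(A)$ and $b\in p(A)$. There is an isomorphism $\theta:F\to p$ with $\theta_A(a)=b$.*

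*Proof.* For $U\in I_A$, the map $a_U:U\to A$ is an epimorphism, so $p(a_U)$ is surjective. Choose $u_U\in p(U)$ with $p(a_U)(u_U)=b$. For $U\in I_A\cap I_X$, Lemma 2(b) gives a bijection
$$F(X)\to p(X),\qquad c\mapsto p(c_U)(u_U).$$
In particular $p(X)$ is finite, so one bijection $\theta_X$ is obtained for almost all $U$. The choice of $u_U$ gives $\theta_A(a)=b$. For $f:X\to Y$ and $c\in F(X)$, equation $(*)$ gives, for almost all $U$,
$$\theta_Y(F(f)c)=p(f\circ c_U)(u_U)=p(f)(\theta_X(c)).$$
So $\theta$ is natural. ∎

Taking $A=1$ shows that **every exact functor $\mathcal E_f\to\mathbf{Set}$ is isomorphic to $F$**. Taking $p=F$ shows that **$\operatorname{Aut}(F)$ is transitive on $F(A)$ for every connected finite $A$**.

## 4. Finite objects are finite $G$-sets

Let $G=\operatorname{Aut}(F)$. The naturality equations define $G$ as a closed subgroup of $\prod_X\operatorname{Sym}(F(X))$. So $G$ is profinite and acts continuously on each $F(X)$.

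Since $F$ preserves finite products, the stabilizers $G_a$ of single elements $a\in F(A)$ form a basis of neighbourhoods of the identity. Since $F$ preserves finite sums, we may take $A$ connected here.

**Proposition 5.** *$F$ induces an equivalence from $\mathcal E_f$ to the category of finite continuous $G$-sets.*

*Proof.* By transitivity, $F$ takes the decomposition of $X$ into connected summands to the decomposition of $F(X)$ into orbits. Hence every $G$-stable subset of $F(X)$ is $F(Z)$ for a summand $Z$ of $X$.

*Faithful.* If $F(f)=F(g)$, then $F$ inverts the equalizer of $f$ and $g$. As $F$ is conservative, $f=g$.

*Full.* The graph of an equivariant map $\varphi:F(X)\to F(Y)$ is $F(Z)$ for a summand $Z\subseteq X\times Y$. The projection $\pi_1:Z\to X$ is inverted by $F$, so it is invertible. Then $\varphi=F(\pi_2\pi_1^{-1})$.

*Essentially surjective.* It suffices to obtain each orbit $G/K$ with $K$ open. Choose a connected $A$ and $a\in F(A)$ with $G_a\subseteq K$. The kernel pair of the surjection $F(A)\cong G/G_a\to G/K$ is $F(R)$ for a summand $R\subseteq A\times A$. By exactness, $F$ takes the coequalizer of $R\rightrightarrows A$ to $G/K$. ∎

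## 5. Proof of the theorem

We use the following standard form of the universal property of sheaves on a site [MM, §VII.9 and Appendix §4].

> Let $\mathcal C$ be an essentially small full generating subcategory of a Grothendieck topos $\mathcal F$, closed under finite limits. Suppose that a functor $\mathcal C\to\mathcal E$ preserves finite limits and takes families that are epimorphic in $\mathcal F$ to epimorphic families. Then it extends, up to isomorphism, to the inverse image functor $\mathcal F\to\mathcal E$ of a geometric morphism.

**Part (1)** follows from Lemma 1 and Propositions 3 and 5, since finite continuous $G$-sets form a pretopos with complemented subobjects.

**Part (2).** A quasi-inverse of the equivalence in Proposition 5 gives an exact functor from finite continuous $G$-sets to $\mathcal E$. A jointly surjective family of maps to a finite set has a finite jointly surjective subfamily, so this functor preserves epimorphic families. It therefore extends to an inverse image functor
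$$L:\mathbb BG\to\mathcal E .$$

Every object of $\mathbb BG$ is a sum of finite orbits. The functor $L$ preserves sums and restricts to an equivalence between orbits and connected finite objects. Its essential image is thus $\mathcal E_{sf}$. In either topos, for connected objects $A_i$ and $B_j$,
$$\operatorname{Hom}\Big(\coprod_iA_i,\coprod_jB_j\Big)=\prod_i\coprod_j\operatorname{Hom}(A_i,B_j). \tag{$**$}$$
So $L$ is fully faithful, which means that the geometric morphism is connected. It identifies $\mathcal E_{sf}$ with the atomic topos $\mathbb BG$.

**Part (3).** Let $x^*$ be $L^{-1}:\mathcal E_{sf}\to\mathbb BG$ followed by the forgetful functor. This defines a point $x$, and $x^*$ restricts on $\mathcal E_f$ to $F$ with its $G$-action.

Let $y$ be any point of $\mathcal E_{sf}$. Both $x^*$ and $y^*$ preserve sums. By $(**)$, an isomorphism between their restrictions to $\mathcal E_f$ extends uniquely, summand by summand, to an isomorphism $x^*\cong y^*$. The restriction of $y^*$ is exact, so Proposition 4 gives $x\cong y$. The same extension property, with $y=x$, gives $\operatorname{Aut}(x)=G$.

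If $A$ is a Galois object with group $\Gamma$, then $y^*A$ is a $\Gamma$-torsor in sets. Any element of it gives an isomorphism
$$y^*(A\times_\Gamma M)\cong y^*A\times_\Gamma M\cong M,$$
natural in $M$. So $y$ is a Galois point.

**Part (4).** For the topology of §4, $x^*$ induces the equivalence $L^{-1}$.

Now let $H$ be profinite and let $\Phi:\mathcal E_{sf}\to\mathbb BH$ be an equivalence. By (3), we may identify its underlying set-valued functor with $x^*$. The action of $H$ then gives a continuous homomorphism $\rho:H\to G$.

This homomorphism is injective, because only the identity of $H$ acts trivially on all continuous $H$-sets. For connected finite $A$, the $H$-set $\Phi(A)$ is connected, hence transitive. So $\rho(H)$ meets every coset $gG_a$ with $a\in F(A)$, and is therefore dense. As $H$ is compact and $G$ is Hausdorff, $\rho$ is an isomorphism of topological groups.

Suppose in particular that $H$ is $G$ with another profinite topology and that $\Phi$ is induced by $x^*$. Then $\rho$ is the identity map, so the two topologies agree.

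**Part (5).** If the finite objects generate $\mathcal E$, every object is a coequalizer of two maps between sums of finite objects. By (2), the full subcategory $\mathcal E_{sf}$ is closed under colimits, so $\mathcal E=\mathcal E_{sf}$.

Conversely, the terminal object of $\mathbb BH$ is connected, and the objects $H/N$, with $N$ open and normal, generate $\mathbb BH$. Each of them is connected, covers $1$ and splits itself, so it is finite. ∎

## 6. Finitely many components

Suppose only that the terminal object of $\mathcal E$ is finite, say $1=W_1+\dots+W_k$ with each $W_i$ connected. Then $\mathcal E\simeq\prod_i\mathcal E/W_i$ as categories, and an object is finite exactly when each of its $k$ components is.

Apply the theorem to each factor. It follows that $\mathcal E_f$ is an exactly embedded pretopos with complemented subobjects, that $\mathcal E_{sf}\simeq\prod_i\mathbb BG_i$ is an atomic topos, and that its inclusion is a fully faithful inverse image functor. This is [BI, Proposition 3.8 and Theorem 3.11] in full.

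A footnote to that proposition asks when $\mathcal E_f$ is closed under exponentials. Under its hypothesis, it always is. Where $X$ and $Y$ are constant with finite values $S$ and $T$, the object $Y^X$ is constant with value $T^S$. So $Y^X$ is locally finite, and it is finite by Lemma 1(b) applied to each factor.
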